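\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{conj*}{Conjecture}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gc}{\gamma}
\newcommand{\gd}{\delta}
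\newcommand{\gre}{\varepsilon}
\newcommand{\gk}{\kappa}
\newcommand{\gt}{\tau}
\newcommand{\gvp}{\varphi}
\newcommand{\half}{\tfrac12}
\newcommand{\quart}{\tfrac14}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\charc}{char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Axial algebras of Jordan type half]{Finite generation and simplicity
in axial algebras of Jordan type half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Primitive axial algebras of Jordan type half include the Jordan algebras
generated by primitive idempotents and the quotients of Matsuo algebras.
It has been conjectured that there are no other connected examples.

We show that the axes of any such algebra fall into classes which span Jordan
subalgebras and are permuted by the Miyamoto involutions as by
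$3$-transpositions. We deduce that every finitely generated algebra of Jordan
type half is finite dimensional, and we determine the simple algebras over
algebraically closed fields. The conjecture is true for simple algebras over
an algebraically closed field of characteristic not $2$ or $3$. In general it
is false, over every field of characteristic not $2$.
\end{abstract}

\maketitle

\section{Introduction}

Hall, Rehren and Shpectorov \cite{HRS} introduced primitive axial algebras of
Jordan type $\eta$ and, with a correction in \cite{HSS1}, identified them for
$\eta\ne\half$ as the quotients of Matsuo algebras. For $\eta=\half$ the main
theorem of Hall, Segev and Shpectorov \cite{HSS1} writes the algebra as a sum
of mutually annihilating ideals. Either such an ideal is a Jordan algebra of
Clifford type, or its axes have distinct Miyamoto involutions. The second
case is left open there: Problem~1 of \cite{HSS1} asks for its structure, and
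whether finite generation forces finite dimension. These two questions are
the subject of this paper.

All fields $\ff$ have characteristic different from $2$.

\subsection{Algebras of Jordan type half}\hfill\medskip

Let $A$ be a commutative $\ff$-algebra. Write $L_a$ for multiplication by $a$
and $A_\lambda(a)$ for its $\lambda$-eigenspace. By an \emph{axis} we mean a
nonzero idempotent $a$ such that
\[
A=\ff a\oplus A_0(a)\oplus A_{1/2}(a),
\]
the space $A_0(a)$ is a subalgebra, and the linear map $\gt_a$ which fixes
$\ff a\oplus A_0(a)$ and negates $A_{1/2}(a)$ is an automorphism. This map is
the \emph{Miyamoto involution} of $a$. An \emph{algebra of Jordan type half}
is a commutative algebra generated by axes; primitivity is thus always
included. By \cite{HSS2} it has a unique symmetric bilinear form with
$(uv,w)=(u,vw)$ and $(a,a)=1$ for all axes $a$. It is \emph{connected} if it
is generated by a set of axes on which the graph $(a,b)\neq0$ is connected.

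If $D$ is a normal set of $3$-transpositions in a group, the \emph{Matsuo
algebra} has basis $D$, and the product of $d$ and $e$ is $d$, $0$ or
$\quart(d+e-ded)$ according as $|de|$ is $1$, $2$ or $3$. The following is
\cite[Conjecture 4.3]{MS}; see also \cite[Conjecture 1]{GSS}.

\begin{conj*}
A connected algebra of Jordan type half is a Jordan algebra or a quotient of
a Matsuo algebra.
\end{conj*}

Gorshkov and Staroletov \cite{GSt} proved that three axes generate a Jordan
algebra of dimension at most $9$. De Medts, Rowen and Segev \cite{DRS} bounded
the dimension by $81$ for four axes. Gorshkov, Shpectorov and Staroletov
\cite{GSS} and Desmet \cite{D1} developed the theory of solid subalgebras. It
gives the conjecture in the two extreme cases, where all the subalgebras
generated by two axes are solid, or none is solid with infinitely many axes.
The recent list of problems \cite{GSh} records no examples beyond the two
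conjectured families. Our starting point is the theorem on solid subalgebras,
recalled as Theorem~\ref{thm solid}.

\subsection{Main results}

\subsubsection{Results on arbitrary algebras}
The first theorem applies in particular to the case left open in \cite{HSS1}.

\begin{thmA}
Let $A$ be an algebra of Jordan type half. The set of all axes of $A$ has an
$\Aut(A)$-invariant partition into subsets, called \emph{sheets}, with the
following properties.
\begin{enumerate}
\item The span $V_C$ of each sheet $C$ is a Jordan subalgebra.
\item For distinct sheets $C,C'$ exactly one of the following holds for all
$x\in C$ and $y\in C'$:
\begin{enumerate}
\item $(x,y)=0$, $\gt_yx\in C$ and $xy\in V_C\cap V_{C'}$;
\item $(x,y)=\quart$ and $xy=\quart(x+y-\gt_xy)$, where $\gt_xy=\gt_yx$ lies
in a third sheet $C''$ depending only on $C$ and $C'$.
\end{enumerate}
\item The permutation of the sheets induced by $\gt_x$ depends only on the
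sheet of $x$. The product of two such permutations has order at most $3$.
\end{enumerate}
\end{thmA}

The next theorem answers Problem 1(ii) of \cite{HSS1}.

\begin{thmB}
There is a function $f$ such that every algebra of Jordan type half generated
by $n$ axes, over any field, has dimension at most $f(n)$.
\end{thmB}

\subsubsection{Results on the conjecture}
In \S\ref{sect toral} we attach to an irreducible simply laced root system
$\Phi$ and a scalar $\mu$ an algebra $T_\mu(\Phi)$ of Jordan type half, with
simple quotient $S_\mu(\Phi)$. Root systems of types $A$ and $D$ may have
infinite rank.

\begin{thmC}
Let $A$ be a simple algebra of Jordan type half, of any dimension, over an
algebraically closed field $\ff$. Then one of the following holds:
\begin{enumerate}
\item $A$ is a Jordan algebra;
\item $A$ is a quotient of a Matsuo algebra;
\item $\charc\ff=3$ and $A\cong S_1(\Phi)$ with $\Phi$ of type $D$ or $E$.
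\end{enumerate}
\end{thmC}

The quotient of any algebra of Jordan type half by the radical of its form is
a direct sum of simple algebras \cite{MSZ}. So over an algebraically closed
field of characteristic not $3$ the conjecture holds modulo the radical. Our
last theorem shows that the radical, the field and the characteristic are all
real obstructions.

\begin{thmD}\hfill
\begin{enumerate}
\item If $\charc\ff\ne3$, then $T_0(A_3)$ is a connected algebra of Jordan
type half, of dimension $18$ and generated by four axes, which is neither a
Jordan algebra nor a quotient of a Matsuo algebra.
\item Suppose that $\mu\neq0$, that $-3\mu$ is not a nonzero square in $\ff$,
and that $(\ff,\mu)\ne(\ff_3,1)$. If $\Phi$ has type $D$ or $E$, then the
simple algebra $S_\mu(\Phi)$ is neither a Jordan algebra nor a quotient of a
Matsuo algebra.
\end{enumerate}
In particular the conjecture fails over every field.
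\end{thmD}

By \cite{GSt}, no counterexample has fewer than four generators.

\subsection{Some open problems}\hfill\medskip

Our proof of Theorem B gives no value for $f(n)$, and we do not classify the
algebras with nonzero radical.

\begin{prob}
Find an explicit bound in Theorem B.
\end{prob}

\begin{prob}
Which Jordan algebras with nonzero radical occur as $V_C$ in a connected
algebra with more than one sheet?
\end{prob}

\section{Notation and preliminaries}

From now on $A$ is an algebra of Jordan type half. Operators act on the left.
Axes remain axes under extension of scalars.

\begin{notation}
We write $N_{a,b}$ for the subalgebra generated by axes $a,b$; it has
dimension at most $3$ \cite{HRS}. We put $D_{u,v}=[L_u,L_v]$. A set $\caly$ of
axes is \emph{closed} if $\gt_x\caly=\caly$ for all $x\in\caly$. A
\emph{Matsuo set} is a closed set in which any two distinct axes satisfy
$xy=0$ or $(x,y)=\quart$.
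\end{notation}

For an axis $a$, the component of $v$ in $\ff a$ is $(a,v)a$. Hence
\begin{equation}\label{eq tau}
\gt_av=v+4(a,v)a-4av,
\end{equation}
and for two axes
\begin{equation}\label{eq braid}
\gt_ba-\gt_ab=\bigl(1-4(a,b)\bigr)(a-b).
\end{equation}
By \eqref{eq tau} a closed set spans a subalgebra. The radical $A^\perp$ of
the form is an ideal, and an ideal which is not orthogonal to an axis contains
that axis. So $A/A^\perp$ is simple when $A$ is connected. A quotient of a
Matsuo algebra is spanned by a Matsuo set, namely the nonzero images of the
basis.

\begin{lemma}\label{lem transfer}
Let $A'$ be spanned by a closed set $\caly$ of axes, and let $A^\perp=0$.
Suppose that $\theta$ maps $\caly$ onto a spanning set of axes of $A$,
preserves the form, and satisfies $\theta(\gt_xy)=\gt_{\theta x}\theta y$.
Then $A\cong A'/A'^\perp$.
\end{lemma}
\begin{proof}
We have $\sum\lambda_x\theta x=0$ if and only if $\sum\lambda_xx\in A'^\perp$.
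So $\theta$ extends linearly, with kernel $A'^\perp$. It is a homomorphism by
\eqref{eq tau}.
\end{proof}

For the rest of this section $\ff$ is algebraically closed.

\begin{thm}[{\cite[Theorems 1.1--1.3]{D1}, extending \cite{GSS}}]
\label{thm solid}\hfill
\begin{enumerate}
\item If $a,b$ are axes with $(a,b)\ne\quart$, then every primitive idempotent
of $N_{a,b}$ is an axis of $A$, and $D_{a,b}$ is a derivation of $A$.
\item If $A$ is spanned by a set of axes such that $D_{a,b}$ is a derivation
for all $a,b$ in this set, then $A$ is a Jordan algebra.
\end{enumerate}
\end{thm}

Let $a,b$ be axes with $\gvp=(a,b)\ne\quart$. Write $b=\gvp a+b_0+m$ with
$b_0\in A_0(a)$ and $m\in A_{1/2}(a)$, and put $\gk=\gvp(1-\gvp)$ and
$\hat m=\gvp b_0$. By \cite[Proposition 4.6]{HRS}, the element
$ab-\half(a+b)$ acts on $N_{a,b}$ as the scalar $\half(\gvp-1)$. With $b^2=b$
this gives
\[
m^2=\gk a+\hat m,\qquad m\hat m=\half\gk m,\qquad \hat m^2=\gk\hat m .
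\]
It follows that for $1+\gk t^2\ne0$ the element
\[
a_t=\frac{a+tm+t^2\hat m}{1+\gk t^2}
\]
is a primitive idempotent of $N_{a,b}$, and so an axis of $A$.

\begin{Def}
The set of all $a_t$ is the \emph{arc} of $(a,b)$. We put
$g(t)=\gt_a\gt_{a_t}$. Then $g(0)=1$ and $g(t)^{-1}=g(-t)$. Note that the arc
is determined by $a$ and $\ff m$.
\end{Def}

\begin{lemma}\label{lem arc}
Let $D=D_{a,b}$.
\begin{enumerate}
\item If $\gvp\ne0$, then $b=a_{1/\gvp}$. If $\gvp=0$, then
$a_t=a+\frac t2(b-\gt_ab)$ and $\gt_ba=a_{-2}$.
\item Every point of the arc has the form $g(t)a$.
\item $D=D_{a,m}$, and the derivative of $g(t)$ at $0$ is $8D$.
\item On $A/N_{a,b}$ we have $(1+\gk t^2)g(t)=1+8tD+t^2(\gk+32D^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate from the definitions and \eqref{eq tau}.

(2):\quad By \eqref{eq tau}, $\gt_{a_t}a=a_s$ with $s=2t/(1-\gk t^2)$ whenever
$\gk t^2\neq1$. Given $s$ with $1+\gk s^2\ne0$, any root $t$ of
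$\gk st^2+2t-s$ has $\gk t^2\neq\pm1$. Then $g(t)a=a_{-s}$.

(3):\quad By the fusion rules $L_a$ commutes with $L_{b_0}$, so $D=D_{a,m}$.
The derivative of $\gt_{a_t}$ at $0$ is $v\mapsto4((m,v)a+(a,v)m-mv)$. Followed
by $\gt_a$, it sends $v$ to $-2m$, $4mv$ or $4(m,v)a-4mv$, according as $v=a$,
$v\in A_0(a)$ or $v\in A_{1/2}(a)$. In each case this is $8Dv$.

(4):\quad On $A/N_{a,b}$ we have $\gt_x=1-4L_x$ for every axis $x\in N_{a,b}$.
Hence $(1+\gk t^2)\gt_{a_t}=\gt_a-4tL_m+t^2Y$ with $Y=\gk-4L_{\hat m}$. Here
$\gt_a$ commutes with $Y$ and anticommutes with $L_m$. So $\gt_aL_m=-2D$ and
$L_m^2=-4D^2$. Squaring and comparing coefficients of $t^2$ gives
$\gt_aY=\gk-8L_m^2$, and (4) follows.
\end{proof}

If $\gk\ne0$, then $N_{a,b}$ is simple of dimension $3$. Its identity is
$a+\gk^{-1}\hat m$, and $\gk^{-1}\hat m=\gt_{a_t}a$ for $\gk t^2=1$.

\begin{lemma}\label{lem algebraic}
For any two axes $a,b$ the operator $D_{a,b}$ is algebraic.
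\end{lemma}
\begin{proof}
It leaves the finite dimensional space $N_{a,b}$ invariant, so we may work on
$A/N_{a,b}$. There \eqref{eq braid} gives
$\gt_b\gt_a\gt_b-\gt_a\gt_b\gt_a=(1-4(a,b))(\gt_a-\gt_b)$. Thus $\gt_a,\gt_b$
generate a finite dimensional algebra, which contains
$D_{a,b}=\frac1{16}[\gt_a,\gt_b]$.
\end{proof}

\section{Sheets}\label{sect sheets}

In this section we prove Theorem A. Until its last paragraph $\ff$ is
algebraically closed. It is useful to allow sets smaller than the set of all
axes.

\begin{Def}
A closed spanning set $\calx$ of axes is \emph{full} if it contains the arc of
$(a,b)$ whenever $a,b\in\calx$ and $(a,b)\ne\quart$. The \emph{sheets} of
$\calx$ are the classes of the equivalence relation generated by $a\sim a_t$,
for all these arcs.
\end{Def}

The set of all axes is full. Fix a full set $\calx$. Automorphisms preserving
$\calx$ permute its sheets. In particular $\gt_x$ stabilizes the sheet of $x$.
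So each sheet $C$ is closed, and $V_C$ is a subalgebra. We call a map between
vector spaces \emph{polynomial} if it is so on finite dimensional subspaces.

\begin{lemma}\label{lem irred}
Let $Q$ be a sheet or a product of two sheets. Let $f,f'$ be polynomial maps,
with $f$ scalar valued. If $ff'$ vanishes on $Q$, then so does $f$ or $f'$.
In particular a nonconstant $f$ takes infinitely many values on $Q$.
\end{lemma}
\begin{proof}
Let $x,x'$ lie in a sheet $C$. By Lemma \ref{lem arc}(2) we can write
$x'=g_1(t_1)\cdots g_n(t_n)x$, where the $g_i$ belong to arcs in $C$. Letting
the $t_i$ vary, we get a rational map from an open subset of $\ff^n$ into $C$
whose image contains $x$ and $x'$. Thus any two points of $Q$ lie in the image
of an irreducible variety, and the lemma follows.
\end{proof}

\begin{prop}\label{prop sheets}
The sheets of $\calx$ satisfy {\rm(1)--(3)} of Theorem A. Moreover $D_{x,y}$
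is a derivation of $A$ whenever $x$ and $y$ lie in the same sheet.
\end{prop}
\begin{proof}
(2):\quad Let $x\in C$ and $y\in C'\neq C$. By Lemma \ref{lem arc}(1),
$(x,y)\in\{0,\quart\}$. By Lemma \ref{lem irred} this value is constant on
$C\times C'$.

If it is $0$, then $\gt_yx\in C$ by Lemma \ref{lem arc}(1). So
$xy=\quart(x-\gt_yx)\in V_C$, and by symmetry $xy\in V_{C'}$.

If it is $\quart$, then $\gt_xy=\gt_yx$ by \eqref{eq braid}. So
$C''=\gt_xC'=\gt_yC$ depends on neither $x$ nor $y$. It differs from $C$ and
$C'$ because $\gt_xC=C$ and $\gt_yC'=C'$. The product is given by
\eqref{eq tau}.

(3):\quad The first claim follows from (2). In case (a),
$\gt_y\gt_x\gt_y=\gt_{\gt_yx}$ acts on sheets as $\gt_x$ does. In case (b),
$\gt_x\gt_y\gt_x=\gt_y\gt_x\gt_y$.

(1):\quad By Theorem \ref{thm solid}(2) it is enough to prove the last
assertion of the proposition. By Theorem \ref{thm solid}(1),
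\[
\bigl(4(x,y)-1\bigr)\bigl(D_{x,y}(uv)-(D_{x,y}u)v-u(D_{x,y}v)\bigr)=0
\]
for all $x,y\in C$ and $u,v\in A$. So Lemma \ref{lem irred} finishes the proof
unless $(x,y)=\quart$ for all $x,y\in C$, which can happen in characteristic
$3$.

In that case fix $y\in C$, and consider the arc of $(a,b)$ with $a\in C$. Then
$b\notin C$, so $b$ and $\gt_ab$ are orthogonal to $C$. Therefore
\[
D_{y,a_t}-D_{y,a}=\tfrac t2(D_{y,b}-D_{y,\gt_ab})
\]
is a derivation. Since $D_{y,y}=0$, and arcs link $y$ to every $x\in C$, each
$D_{y,x}$ is a derivation.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take the sheets of the set of all axes of $A\otimes\overline\ff$, and keep
their nonempty intersections with $A$. These are closed sets of axes of $A$,
and they inherit (1)--(3) from Proposition \ref{prop sheets}.
\end{proof}

\section{Finitely generated algebras}

We use two finiteness theorems. The first is that a finitely generated
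$3$-transposition group is finite \cite{CH}. The second is that a Lie algebra
$L$ in characteristic not $2$ is finite dimensional if it is generated by
finitely many \emph{extremal} elements, that is, elements $x$ with
$[x,[x,L]]\subseteq\ff x$. This is proved in \cite{CSUW} from the theorem of
Zelmanov and Kostrikin on sandwiches.

\begin{lemma}\label{lem jordan fd}
A Jordan algebra $J$ generated by finitely many axes $a_i$ is finite
dimensional.
\end{lemma}
\begin{proof}
Let $L=\hat J^+\oplus L_0\oplus\hat J^-$ be the Tits--Kantor--Koecher Lie
algebra of the unital hull $\hat J$ (see \cite{J}). Thus
$[[u^+,v^-],w^+]=\{u,v,w\}^+$, where $\{u,v,w\}=2((uv)w+(wv)u-(uw)v)$, and
symmetrically. For an axis $a$ we have $\{a,\hat J,a\}\subseteq\ff a$, so
$a^+$ and $a^-$ are extremal. Hence the $a_i^\pm$ generate a finite
dimensional Lie algebra $M$.

Since $\{a,a,w\}=2aw$, the space $\{w\in J\mid w^+\in M\}$ is invariant under
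each $L_{a_i}$, and hence under each $\gt_{a_i}$. It contains the $a_i$, so it
contains a closed generating set. Therefore it is $J$.
\end{proof}

Call a Lie algebra of operators \emph{tame} if each of its finite subsets
generates a finite dimensional associative algebra. The next proof adapts the
Hirsch--Plotkin argument from group theory.

\begin{lemma}\label{lem hp}
In a Lie algebra of operators, any sum of tame ideals is tame.
\end{lemma}
\begin{proof}
It suffices to treat two ideals $\fh,\fk$. A finite subset of $\fh+\fk$ lies
in $\fh_0+\fk_0$ for finite dimensional subalgebras $\fh_0\subseteq\fh$ and
$\fk_0\subseteq\fk$. Let $P\subseteq\fh\cap\fk$ be the $\fk_0$-module generated
by $[\fh_0,\fk_0]$. It lies in a finitely generated subalgebra of $\fk$, so it
is finite dimensional. Hence $\fh_0$ and $P$ generate a finite dimensional
subalgebra $\fh_1$ of $\fh$, and $\fk_0$ normalizes $\fh_1$. The unital
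associative algebra generated by $\fh_1+\fk_0$ is then the product of those
generated by $\fh_1$ and by $\fk_0$, and so is finite dimensional.
\end{proof}

\begin{prop}\label{prop tame}
Let $\ff$ be algebraically closed. The operators $D_{a,b}$, where $a,b$ are
axes with $(a,b)\ne\quart$, span a tame Lie algebra $\fg$.
\end{prop}
\begin{proof}
For a sheet $C$ let $\fg_C$ be the span of those $D_{a,b}$ with $a\in C$. By
Theorem A(3), the automorphisms $g(t)$ of any arc stabilize $C$, so they
normalize $\fg_C$. Differentiating at $0$ and using Lemma \ref{lem arc}(3), we
get $[\fg,\fg_C]\subseteq\fg_C$. So $\fg$ is a Lie algebra, and it is the sum
of its ideals $\fg_C$.

For $a\in C$ we have $D_{a,b}=D_{a,m}$, and $m\in V_C$ because $m$ is the
derivative of $a_t$ at $0$. Hence a finite subset of $\fg_C$ lies in
$\fh=\operatorname{span}\{D_{u,v}\mid u,v\in V\}$, where $V$ is a subalgebra
generated by finitely many axes of $C$. By Lemma \ref{lem jordan fd}, $V$ is
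finite dimensional, and it is spanned by axes of $C$. By Proposition
\ref{prop sheets}, $\fh$ consists of derivations of $A$. They preserve $V$, so
$\fh$ is a finite dimensional Lie algebra. It has a basis of algebraic
operators by Lemma \ref{lem algebraic}. By the Poincar\'e--Birkhoff--Witt
theorem it generates a finite dimensional associative algebra. Thus $\fg_C$ is
tame, and Lemma \ref{lem hp} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\cala$ be a finite generating set of axes. We first show that
$\dim A<\infty$, and for this we may take $\ff$ algebraically closed. Put
$G=\lan\gt_a\mid a\in\cala\ran$, so that the closed set $G\cala$ spans $A$.

Let $K$ be the normal subgroup of $G$ generated by the products $\gt_x\gt_y$,
where $x,y\in G\cala$ lie in the same sheet. As in the proof of Theorem A(3),
the nontrivial images in $G/K$ of the $\gt_x$, $x\in G\cala$, form a normal set
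of $3$-transpositions. So $G/K$ is finite. Hence $K$ is finitely generated, and
$G\cala=K\cala_1$ for a finite set $\cala_1$.

Each generator $\gt_x\gt_y$ of $K$ is a product of elements $g(t)$, as we see
by linking $x$ to $y$ by arcs. So $K\le\lan g_1,\dots,g_r\ran$, where $g_i$ is
an element $g(t)$ for the arc of some pair $(a_i,b_i)$. Let $W$ be the smallest
subspace which contains $\cala_1$ and all $N_{a_i,b_i}$ and is invariant under
all $D_{a_i,b_i}$. It is finite dimensional by Proposition \ref{prop tame}. By
Lemma \ref{lem arc}(4), $g_iW=W$ for all $i$. So $W$ contains $K\cala_1$, and
$W=A$.

For the uniform bound, let $W_j$ be the span of the images of the $n$
generators under words of length at most $j$ in their Miyamoto involutions. If
$W_j=W_{j+1}$, then $W_j=A$. So $\dim W_j>j$ whenever $\dim A>j$. Suppose that
there were $n$-generated algebras of unbounded dimension. Being an axis is a
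first order property, so in a nonprincipal ultraproduct of them we would find
$n$ axes with $\dim W_j>j$ for all $j$. This contradicts the first part of the
proof.
\end{proof}

\section{The algebras $T_\mu(\Phi)$}\label{sect toral}

In this section $\ff$ is arbitrary. The Matsuo algebras of the groups
$3^n\colon W$, with $W$ a Weyl group, contain conics of axes; see
\cite[Example 7.2]{GSS} and \cite{D2}. The algebras below are obtained from
them by twisting and degenerating the conic.

Let $\mu\in\ff$, with $(\ff,\mu)\ne(\ff_3,1)$. Let
$R=\ff[\xi]/(\xi^3-\mu\xi)$, with the involution $\bar\xi=-\xi$. Let $\gre(u)$
and $c(u)$ be the coefficients of $1$ and of $\xi^2$ in $u\in R$. The group
\[
H=\{h\in R\mid\gre(h)=1,\ h\bar h=1\}=\{1+s\xi+r\xi^2\mid s^2=2r+\mu r^2\}
\]
is a nondegenerate conic with at least three points, so it spans $R$. Put
\begin{align*}
u\circ v&=\half\bigl(\gre(u)v+\gre(v)u\bigr)+\half c(u\bar v)(\mu-\xi^2),\\
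(u,v)&=\gre(uv)+\half\mu\,c(u\bar v).
\end{align*}
Both are symmetric. They are invariant under the involution and, since
$\xi(\mu-\xi^2)=0$, under multiplication by $H$. Also
\begin{equation}\label{eq circ}
1\circ u=(1,u)1+\quart(u-\bar u).
\end{equation}

\begin{Def}
Let $\Phi$ be an irreducible simply laced root system of rank at least $2$,
with $\lan\ga,\ga\ran=2$. The space $T_\mu(\Phi)$ is the direct sum of copies
$R_\ga=\{u_\ga\mid u\in R\}$ of $R$, one for each pair $\pm\ga$ of roots, where
$u_{-\ga}=\bar u_\ga$. The product and the form are given by
\[
\begin{array}{c|c|c}
 & u_\ga v_\gb & (u_\ga,v_\gb)\\ \hline
\gb=\ga & (u\circ v)_\ga & (u,v)\\
\lan\ga,\gb\ran=0 & 0 & 0\\
\lan\ga,\gb\ran=-1 &
\quart\bigl(\gre(v)u_\ga+\gre(u)v_\gb-(uv)_{\ga+\gb}\bigr) & \quart\gre(uv)
\end{array}
\]
We let $S_\mu(\Phi)$ be the quotient by the radical of the form.
\end{Def}

\begin{prop}\label{prop toral}
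The elements $h_\ga$, for $h\in H$ and $\ga\in\Phi$, form a closed spanning set
of axes. So $T_\mu(\Phi)$ is a connected algebra of Jordan type half, and
$S_\mu(\Phi)$ is simple.
\end{prop}
\begin{proof}
The maps $u_\ga\mapsto u_{w\ga}$ for $w$ in the Weyl group, and
$u_\ga\mapsto(\chi(\ga)u)_\ga$ for $\chi\in\Hom(\zz\Phi,H)$, are isometric
automorphisms. They permute the $h_\ga$ transitively.

Let $x=1_\ga$, and let $s_\ga$ be the reflection in $\ga$. The table and
\eqref{eq circ} give $xv=(x,v)x+\quart(v-s_\ga v)$ for all $v$. So $L_x$ is
self-adjoint. It is $\half$ on the space negated by $s_\ga$, and $0$ on the
space $A_0$ of $s_\ga$-fixed vectors orthogonal to $x$. By transitivity every
$L_{h_\ga}$ is self-adjoint, so the form is associative. Hence $A_0A_0$ is
orthogonal to $x$, and $A_0A_0\subseteq A_0$. Thus $x$ is an axis with
$\gt_x=s_\ga$, and the proposition follows.
\end{proof}

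The proof also gives $\gt_{h_\ga}k_\ga=(h^2\bar k)_\ga$, and
$\gt_{h_\ga}k_\gb=(hk)_{\ga+\gb}$ if $\lan\ga,\gb\ran=-1$.

For $\mu=1$, evaluation at $\xi=-1,0,1$ identifies $R$ with $\ff^3$ and $H$ with
$\{(t^{-1},1,t)\}\cong\ff^\times$. Then
$(s_\ga,t_\ga)=\quart(2+s/t+t/s)$ for $s,t\in\ff^\times$. Over an algebraically
closed field, rescaling $\xi$ shows that $T_\mu(\Phi)\cong T_1(\Phi)$ for all
$\mu\ne0$.

\begin{lemma}\label{lem not jordan}
The algebra $T_0(A_3)$ is not Jordan. Neither is $S_\mu(\Phi)$ if $\mu\neq0$
and $\Phi$ has type $D$ or $E$.
\end{lemma}
\begin{proof}
In a Jordan algebra $\Theta(a,b,c)=D_{ab,c}+D_{bc,a}+D_{ca,b}$ is zero.

In $T_0(A_3)$ write $p_{ij},q_{ij},z_{ij}$ for $1,\xi,\xi^2$ at the root
$e_i-e_j$. Then $q_{ji}=-q_{ij}$ and, for distinct $i,j,k$,
\[
p_{ij}q_{jk}=\quart(q_{jk}-q_{ik}),\quad q_{ij}q_{ik}=\quart z_{jk},\quad
q_{ij}^2=\half z_{ij},\quad p_{ij}z_{ij}=0.
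\]
Take $a=p_{12}$, $b=p_{34}$, $c=q_{23}$ and $d=q_{14}$. Then $ab$, $a((bc)d)$
and $b((ca)d)$ are zero, so
\begin{align*}
\Theta(a,b,c)d&=(bc)(ad)+(ca)(bd)\\
&=\tfrac1{16}\bigl((q_{23}-q_{24})(q_{14}-q_{24})
+(q_{23}-q_{13})(q_{14}-q_{13})\bigr)\\
&=\tfrac1{32}(z_{13}+z_{24}-z_{12}-z_{34})\ne0.
\end{align*}

For the second claim we may extend scalars and take $\mu=1$. Let
$v=(0,0,1)\in R$. Then $v_\ga v_\gb=-\quart v_{\ga+\gb}$ if
$\lan\ga,\gb\ran=-1$. Let $\gd_0,\dots,\gd_3$ be the simple roots of a
subsystem $D_4$, with $\gd_0$ central, and let $\gc$ be their sum. Then
$\Theta(v_{\gd_0},v_{\gd_1},v_{\gd_2})v_{\gd_3}=\frac1{32}v_\gc$. This is not
in the radical, since $(v_\gc,\bar v_\gc)=\quart$.
\end{proof}

\section{Simple algebras}\label{sect simple}

In this section $\ff$ is algebraically closed, and we prove Theorem C.

\subsection{Collinear sheets}\hfill\medskip

Let $\calx$ be a full set. We call distinct sheets $C,C'$ \emph{orthogonal} in
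case (a) of Theorem A(2), and \emph{collinear} in case (b). In the latter case
$\{C,C',C''\}$ is a \emph{line}; its members are pairwise collinear.

If $C$ is collinear with $C'$, then $\gre(u)=4(u,y)$, for $y\in C'$, is a linear
form on $V_C$ with value $1$ on $C$. Note that
\begin{equation}\label{eq eps}
u\in V_C\ \text{ and }\ \gre(u)=0\quad\Longrightarrow\quad
(u,z)=0\ \text{ for all }z\in\calx\smallsetminus C .
\end{equation}
For $u\in V_C$ and $v\in V_{C'}$ put $u*v=\gre(v)u+\gre(u)v-4uv$. By
\eqref{eq tau}, $u*y=\gt_yu$ and $x*v=\gt_xv$ for $x\in C$ and $y\in C'$. Let
$\overline V_C=V_C/(V_C\cap V_C^\perp)$. Then $*$ induces a bilinear map
$\overline V_C\times\overline V_{C'}\to\overline V_{C''}$, and these three
algebras are isomorphic. This is an instance of the familiar link between
triality and composition.

\begin{notation}
Let $U$ be a nondegenerate quadratic space of dimension $k\ge2$, with bilinear
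form $N(u,v)$ and $N(u)=N(u,u)$. Let $J(U)=\ff1\oplus U$ be its Jordan algebra
of Clifford type, and put $[u]=\half(1+u)$. Let $\Sym(U)$ be the Jordan algebra
of self-adjoint operators, identified with symmetric tensors, and put
$[u]=u\otimes u$. In both algebras the primitive idempotents are the $[u]$ with
$N(u)=1$, and $\gt_{[u]}[v]=[2N(u,v)u-v]$. The value of $([u],[v])$ is
$\half(1+N(u,v))$ in $J(U)$ and $N(u,v)^2$ in $\Sym(U)$. The sphere $N(u)=1$ is
irreducible.
\end{notation}

We recall from \cite{J} that a finite dimensional simple Jordan algebra over
$\ff$ is $\ff$, or $J(U)$, or an algebra $H_r(\kk)$ of hermitian matrices, where
$r\ge3$ and $\kk$ is a composition algebra of dimension $1$, $2$, $4$ or $8$.
We also use Hurwitz's theorem: if a bilinear map $Z\colon U\times U'\to U''$ of
nondegenerate $k$-dimensional quadratic spaces satisfies
$N(Z(u,u'))=N(u)N(u')$, then $k\in\{1,2,4,8\}$, and suitable isometries turn
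$Z$ into the product of a composition algebra.

\begin{prop}\label{prop comp}
Let $C,C'$ be collinear sheets with $\dim\overline V_C>1$.
\begin{enumerate}
\item $\overline V_C$ is $J(U_C)$ with $\dim U_C\in\{2,4,8\}$, or $\Sym(U_C)$
with $\dim U_C\in\{4,8\}$.
\item The image $\overline C$ of $C$ is the set of all primitive idempotents of
$\overline V_C$.
\item There is a bilinear map $Z\colon U_C\times U_{C'}\to U_{C''}$ with
$N(Z(u,u'))=N(u)N(u')$ and $[u]*[u']=[Z(u,u')]$ for unit vectors $u,u'$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $V=\overline V_C$, and assume until Step 4 that $\dim V<\infty$. By
Lemma \ref{lem irred}, for any two axes of $C$ there is a third orthogonal to
neither. So $V$ is a simple Jordan algebra. Its identity satisfies $(1,x)=1$
for $x\in\overline C$. Hence, for a primitive idempotent $z$, the function
$(z,\cdot\,)$ is not constant on $\overline C$; otherwise $z\in\ff1$.

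\smallskip\noindent\emph{Step 1: proof of} (2).
Let $P$ be the variety of idempotents of $V$, and let $x\in C$. The tangent
space of $P$ at $x$ lies in $V_{1/2}(x)$. By Lemma \ref{lem irred}, the axes
$y\in C$ with $(x,y)\neq\quart$ span $V_C$. Choose $y_1,\dots,y_d$ among them
whose components $m_i$ in $V_{1/2}(x)$ form a basis of this space, and let $g_i$
belong to the arc of $(x,y_i)$. The map
$(t_i)\mapsto g_1(t_1)\cdots g_d(t_d)x$ takes values in $\overline C$ and has
partial derivatives $-2m_i$ at $0$. So it is \'etale at $0$ as a map to $P$.
Thus $\overline C$ is open in $P$.

Given a primitive idempotent $z$, choose $x\in\overline C$ with
$(x,z)\notin\{0,1,\quart\}$. The arc of $(x,z)$ in $V$ contains $z$, and all but
finitely many of its points lie in $\overline C$. Since $\gk\ne0$, it contains
a point $y\in\overline C$ with $y\ne x$ and $(x,y)\ne\quart$. It is then also
the arc of $(x,y)$, which lies in $\overline C$. So $z\in\overline C$.

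\smallskip\noindent\emph{Step 2: $V$ is $J(U)$ or $\Sym(U)$.}
Choose $y,y'\in C'$ with $\gvp=(y,y')\notin\{0,1,\quart\}$, and put
$g=\gt_{y'}\gt_y$. Let $x\in C$, and let $\sigma$ be the Miyamoto involution of
$\gt_yx\in C''$. Then
\[
x=\sigma y,\qquad gx=\sigma y',\qquad g^2x=\sigma\gt_{y'}y .
\]
So $(x,gx)=\gvp$ for every $x\in C$. Moreover $g$ stabilizes
$N_{x,gx}=\sigma N_{y,y'}$, and so fixes its identity $e$, which is a sum of two
orthogonal axes of $C$.

Suppose that $V=H_r(\kk)$ with $r\ge3$. Then $V_1(e)=J(W)$ with
$\dim W=\dim\kk+1$, and $g$ induces an isometry of $W$. By Step 1,
$N(w,gw)=(2\gvp-1)N(w)$ for all $w\in W$. So $g+g^{-1}=2(2\gvp-1)\ne\pm2$ on
$W$, and $g$ has no eigenvalue $\pm1$ there. Hence $\dim W$ is even, and
$\kk=\ff$.

\smallskip\noindent\emph{Step 3: proof of} (3) \emph{and} (1).
Let $V=J(U)$. We have $1*y=1$ for all $y\in\overline{C'}$. So $1*1=2$ and
$1*U_{C'}=0$, and symmetrically $U_C*1=0$. Thus $Z(u,u')=\half\,u*u'$ is as
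required.

Let $V=\Sym(U)$. The symmetric tensor $F=(u\otimes u)*(u'\otimes u')$ is a
polynomial of bidegree $(2,2)$ in $(u,u')$. It has rank one for unit vectors,
and so rank at most one everywhere. By unique factorization
$F=f\cdot Z\otimes Z$, with $f$ a scalar polynomial and $Z$ a bihomogeneous
polynomial vector. Since $x*y$ is injective in each of $x$ and $y$, the vector
$Z$ has positive degree in both $u$ and $u'$. So $Z$ is bilinear, and we may
take $f=1$. Taking traces gives $N(Z(u,u'))=N(u)N(u')$.

Part (1) now follows from Hurwitz's theorem. In particular $\dim V\le36$.

\smallskip\noindent\emph{Step 4: $V$ is finite dimensional.}
Otherwise some finite $\caly\subseteq C$ has a Gram matrix of rank greater than
$36$. Let $A_1$ be generated by $\caly$, by an axis of $C'$, and by finitely many
pairs of axes of $\calx$ whose arcs link the members of $\caly$. By Theorem B,
$A_1$ is finite dimensional. The set $\calx\cap A_1$ is full in $A_1$, and each
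of its sheets lies in a sheet of $\calx$. One of them contains $\caly$, and it is
collinear with another. This contradicts Step 3.
\end{proof}

\subsection{The geometry of the sheets}\hfill\medskip

For the rest of \S\ref{sect simple}, $A$ is simple and $\calx$ is the set of all
axes. Thus $A^\perp=0$. If there is only one sheet, then $A$ is Jordan. So we
assume that there are at least two.

\begin{lemma}\label{lem simple}\hfill
\begin{enumerate}
\item The collinearity graph is connected, and all sheets are conjugate.
\item $V_C=\overline V_C$ for all $C$, and $V_CV_{C'}=0$ for orthogonal $C,C'$.
\item The map $x\mapsto\gt_x$ is injective on $\calx$.
\item If a Matsuo set spans $A$, then $A$ is a quotient of a Matsuo algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad By Theorem A the sheets in a connected component span an ideal. It is
orthogonal to all other sheets, so there are none. Collinear sheets $C,C'$ are
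interchanged by $\gt_z$ for $z\in C''$.

(2):\quad By Proposition \ref{prop comp}, $\overline V_C$ has an identity, and
$\gre(u)=(\bar u,1)$ because this holds on $C$. So $V_C\cap V_C^\perp$ lies in
the kernel of $\gre$, and hence in $A^\perp=0$ by \eqref{eq eps}. For orthogonal
sheets, $V_CV_{C'}\subseteq V_C\cap V_{C'}\subseteq V_C\cap V_C^\perp$.

(3):\quad Suppose that $\gt_x=\gt_{x'}$. Choose $y$ in a sheet moved by this
involution. Then $\gt_yx=\gt_xy=\gt_{x'}y=\gt_yx'$, so $x=x'$.

(4):\quad By (3), the Matsuo set is in bijection with a normal set of
$3$-transpositions in the group generated by its Miyamoto involutions. By
\eqref{eq tau} and \eqref{eq braid}, its elements multiply as in the Matsuo
algebra.
\end{proof}

If the sheets are single axes, then $\calx$ is a Matsuo set and we are done. So
we assume that they are not. Then the $V_C$ are all isomorphic to one algebra
from Proposition \ref{prop comp}(1), and we put $k=\dim U_C$. Each $\gt_y$ maps
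each sheet $C$ to $\gt_yC$ by a map induced from an isometry
$U_C\to U_{\gt_yC}$.

\begin{lemma}\label{lem symplectic}
A sheet $C$ not on a line $\{C_1,C_2,C_3\}$ is collinear with exactly $0$ or $2$
of its members.
\end{lemma}
\begin{proof}
Take $y\in C_1$ and $z\in C_2$, and put $w=\gt_zy\in C_3$. If $x\in C$ is
orthogonal to $y$ and $z$, then it is orthogonal to $w$. It remains to exclude
the case that $C$ is collinear with all three. In that case, for all $x\in C$,
\[
\gt_x\gt_z\gt_yx=\gt_x\gt_z\gt_xy=\gt_z\gt_x\gt_zy=\gt_z\gt_xw
=\gt_z\gt_wx=\gt_y\gt_zx .
\]
That is, $\gt_x\rho x=\rho^{-1}x$, where $\rho=\gt_z\gt_y$ has order $3$. If
$\rho C=\rho^{-1}C$, then $\gt_yC=\gt_zC$, so $\gt_xC_1=\gt_xC_2$, which is
false. Hence $\gt_x$ moves $\rho C$. So $\rho C$ is collinear with $C$, and
$x*\rho x=\rho^{-1}x$.

Let $\phi$ and $\psi$ be isometries inducing $\rho$ and $\rho^{-1}$ on $C$. Then
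$Z(u,\phi u)=\pm\psi u$ for all unit vectors $u$. The sign is constant, because
the sphere is irreducible. But the left side is even in $u$ and the right side
is odd, a contradiction.
\end{proof}

\begin{lemma}\label{lem claw}
If $k=4$, no sheet is collinear with three mutually orthogonal sheets. If
$k=8$, no sheet is collinear with two orthogonal sheets.
\end{lemma}
\begin{proof}
Let $C'$ be collinear with $C$, and fix a unit vector $u_0\in U_{C'}$. For
$u\in U_{C'}$ define the endomorphism
$M(u)=Z(\,\cdot\,,u_0)^{-1}Z(\,\cdot\,,u)$ of $U_C$. If $N(u)=1$, it induces
$\gt_{[u_0]}\gt_{[u]}$ on $C$. An orthonormal basis of $u_0^\perp$ gives $k-1$
anticommuting operators of square $-1$. So the algebra generated by the $M(u)$
contains a unital copy of $M_2(\ff)$ if $k=4$, and of $M_8(\ff)$ if $k=8$.

Miyamoto involutions from orthogonal sheets commute. So the operators $M(u)$
coming from two orthogonal sheets commute up to sign, for unit vectors. The
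sign is constant by irreducibility, and it is $+$ since $M(u_0)=1$. Three
commuting copies of $M_2(\ff)$ cannot act in dimension $4$, nor two of
$M_8(\ff)$ in dimension $8$.
\end{proof}

\subsection{The cases $k=4$ and $k=8$}\hfill\medskip

Let $\Sigma_I$ denote the finitary symmetric group on a set $I$. The next lemma
is a version of the characterization of symmetric groups in
\cite[\S4]{HSS1}.

\begin{lemma}\label{lem triangular}
Let $k\ge4$. There are a set $I$ and a homomorphism $\Sigma_I\to\Aut(A)$ sending
each transposition $(i\,j)$ to the Miyamoto involution of an axis $p_{ij}$, such
that every sheet contains exactly one $p_{ij}$. The sheets $C_{ij}\ni p_{ij}$ are
collinear for overlapping pairs and orthogonal for disjoint pairs. If $k=8$,
then $|I|=3$.
\end{lemma}
\begin{proof}
Let $\calp$ be a maximal set of pairwise collinear sheets, no three on a line.
Put $I=\calp\cup\{0\}$, and choose an axis $p_{0i}$ in each sheet $i\in\calp$.
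Write $t_i$ for its Miyamoto involution. By Lemma \ref{lem symplectic},
$t_ip_{0j}$ is orthogonal to $p_{0l}$ for distinct $i,j,l$. So
\[
t_i^2=(t_it_j)^3=(t_it_jt_it_l)^2=1 .
\]
These are defining relations for $\Sigma_I$ on the transpositions $(0\,i)$. This
gives the homomorphism and the axes $p_{ij}$, which $\Sigma_I$ permutes naturally
by Lemma \ref{lem simple}(3). The claims on overlapping and disjoint pairs follow
by conjugation.

Suppose that there are further sheets. Then one of them, say $E$, is collinear
with some $C_{ij}$. By Lemma \ref{lem symplectic}, there is a partition
$I=I_1\cup I_2$ such that $E$ is collinear with $C_{ij}$ exactly when $i$ and $j$
lie in different parts. If $i,i'\in I_1$ and $j,j'\in I_2$ are distinct, then
$C_{ij}$ is collinear with the mutually orthogonal sheets $E,C_{ii'},C_{jj'}$,
against Lemma \ref{lem claw}. So one part is a single point, and after
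conjugating $E$ it is $\{0\}$. Then $\calp\cup\{E\}$ contradicts the maximality
of $\calp$. The last claim follows from Lemma \ref{lem claw}.
\end{proof}

\begin{prop}\label{prop 48}
Let $k\ge4$. Then $A$ is a Jordan algebra or a quotient of a Matsuo algebra.
\end{prop}
\begin{proof}
Fix distinct $0,1,2\in I$. Let $\kk=U_{C_{01}}$, and choose a unit vector
$1\in\kk$ with $[1]=p_{01}$. For a unit vector $u\in\kk$ put
$x_{ij}(u)=\sigma[u]$, where $\sigma\in\Sigma_I$ sends $0,1$ to $i,j$. This is
well defined, since transpositions disjoint from $\{0,1\}$ act trivially on
$C_{01}$. We have $x_{ji}(u)=x_{ij}(\bar u)$, where $\bar u=2N(u,1)1-u$.

By Proposition \ref{prop comp}(3), there is a bilinear product on $\kk$ which
multiplies norms and satisfies $x_{01}(u)*x_{12}(v)=x_{02}(uv)$. In the case of
$\Sym(U)$ we choose its sign so that $1\cdot1=1$. The actions of $(1\,2)$ and
$(0\,1)$ show that $1$ is an identity element. So $\kk$ is a composition algebra,
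and by conjugation
\begin{equation}\label{eq coord}
x_{ij}(u)*x_{jl}(v)=x_{il}(uv)\qquad(i,j,l\text{ distinct}).
\end{equation}

Suppose that $V_C=J(U)$. The finitary hermitian $I\times I$ matrices over $\kk$
form a Jordan algebra, because $\kk$ is associative if $k=4$ and $|I|=3$ if
$k=8$. Its primitive idempotents
\[
f_{ij}(u)=\half(e_{ii}+e_{jj}-ue_{ij}-\bar ue_{ji}),\qquad N(u)=1,
\]
behave for fixed $i,j$ as the $[u]$ do in $J(\kk)$. They annihilate each other
for disjoint pairs. For overlapping pairs they have inner product $\quart$, and
\[
f_{ij}(u)f_{jl}(v)=\quart\bigl(f_{ij}(u)+f_{jl}(v)-f_{il}(uv)\bigr).
\]
So Lemma \ref{lem transfer} applies to $f_{ij}(u)\mapsto x_{ij}(u)$, and $A$ is
Jordan.

Suppose that $V_C=\Sym(U)$. There is only one composition algebra of dimension
$k$ over $\ff$. So $\kk$ is obtained by extending scalars from the Hurwitz
quaternions or from Coxeter's integral octonions \cite{CS}. Let $\Lambda$ be the
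set of units of this order. It is closed under multiplication, and it is a root
system of type $D_4$ or $E_8$ with $N(u,v)\in\{0,\pm\half\}$ for $u\ne\pm v$. By
\eqref{eq coord}, the axes $x_{ij}(u)$ with $u\in\Lambda$ form a Matsuo set.

The simple roots form a basis of $\kk$, and their sum along any path in the
Dynkin diagram is a root. By induction on the length of the path, the tensors
$u\otimes u$ with $u\in\Lambda$ span $\Sym(\kk)$. So the Matsuo set spans $A$,
and Lemma \ref{lem simple}(4) applies.
\end{proof}

\subsection{The case $k=2$}\hfill

\begin{prop}\label{prop 2}
Let $k=2$. Then $A\cong S_1(\Phi)$ for some $\Phi$.
\end{prop}
\begin{proof}
An \emph{oriented sheet} $\ga$ is a sheet $C$ together with one of the two
isotropic lines of $U_C$. The other choice is denoted by $-\ga$. Let $\Phi$ be
the set of oriented sheets. For $t\in\ff^\times$, scale the chosen line by $t$
and the other by $t^{-1}$. This defines a regular action $x\mapsto t\cdot x$ on
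$C$, with
\[
\gt_{t\cdot x}(s\cdot x)=(t^2/s)\cdot x,\qquad
(s\cdot x,t\cdot x)=\quart(2+s/t+t/s).
\]
On a line the map $Z$ is the product of $\ff\times\ff$. So each orientation
$\ga$ of $C$ determines unique orientations $\gb$ of $C'$ and $\ga+\gb$ of $C''$
such that
\begin{equation}\label{eq torus}
(s\cdot x)*(t\cdot y)=st\cdot(x*y).
\end{equation}
In this situation put $\lan\ga,\gb\ran=-1$ and $\lan\ga,-\gb\ran=1$. Put
$\lan\ga,\pm\ga\ran=\pm2$, and $\lan\ga,\gb\ran=0$ for orthogonal sheets. This
pairing is symmetric.

For $z$ in the sheet $\gc$, the automorphism $\gt_{t\cdot z}\gt_z$ acts on each
oriented sheet $\ga$ as $t^{\lan\ga,\gc\ran}$. It respects $*$, so
$\lan\ga+\gb,\gc\ran=\lan\ga,\gc\ran+\lan\gb,\gc\ran$. Thus
$\ga\mapsto\lan\ga,\cdot\,\ran$ embeds $\Phi$ in $\mathbb R^\Phi$, and the image
is invariant under the reflections $\ga\mapsto\ga-\lan\ga,\gb\ran\gb$. It meets
each finite dimensional subspace in a finite set, since the coordinates are
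bounded integers. So $\Phi$ is a locally finite root system, and it is
irreducible and simply laced. By the classification of these systems \cite{LN},
it is of type $A$ or $D$, of finite or infinite rank, or of type $E_6$, $E_7$ or
$E_8$.

We claim that some closed set meets every sheet exactly once. First let
$\Phi'\subseteq\Phi$ be a finite irreducible subsystem, and choose an axis in the
sheet of each simple root of $\Phi'$. Their Miyamoto involutions satisfy the
Coxeter relations. By Lemma \ref{lem simple}(3), the closure of these axes has
at most as many elements as the Weyl group of $\Phi'$ has reflections. So it
consists of exactly one axis $q_\ga$ in each sheet $\ga\in\Phi'$. By
\eqref{eq torus}, the set $\{\chi(\ga)\cdot q_\ga\}$ is also closed for every
$\chi\in\Hom(\zz\Phi',\ff^\times)$.

Now choose a linearly independent set $\Delta\subseteq\Phi$ whose reflections
generate the Weyl group. In finite rank take a base. In infinite rank take the
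roots $e_0-e_i$, together with $e_0+e_1$ in type $D$. Choose an axis $p_\gd$ in
each sheet $\gd\in\Delta$. The closure of these axes meets every sheet. Any
finite $\Delta'\subseteq\Delta$ lies in some $\Phi'$ as above. Since $\ff^\times$
is divisible, there is a $\chi$ with $\chi(\gd)\cdot q_\gd=p_\gd$ for all
$\gd\in\Delta'$. So the closure meets no sheet twice, and the claim holds.

Write $p_\ga$ for the chosen axis in the sheet $\ga$. Then
$p_\ga*p_\gb=p_{\ga+\gb}$ when $\lan\ga,\gb\ran=-1$. So Lemma \ref{lem transfer}
applies to $t_\ga\mapsto t\cdot p_\ga$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop 48} and the reductions before Lemma
\ref{lem symplectic}, only the case $A\cong S_1(\Phi)$ of Proposition
\ref{prop 2} remains. If $\charc\ff\ne3$, the axes $\omega_\ga$ with
$\omega^3=1$ form a spanning Matsuo set, and Lemma \ref{lem simple}(4) applies.
If $\Phi$ has type $A$, then $A$ is Jordan: apply Lemma \ref{lem transfer} to the
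idempotents $f_{ij}(u)$ from the proof of Proposition \ref{prop 48}, taken over
$\kk=\ff\times\ff$.
\end{proof}

\section{The counterexamples}

By Lemma \ref{lem not jordan}, the algebras in Theorem D are not Jordan. We show
that they are not spanned by Matsuo sets.

\begin{proof}[Proof of Theorem D(1)]
Let $T=T_0(A_3)$, so that $\dim T=18$. Put $h=1+\xi+\half\xi^2$. The closure of
the four axes $p_{12}$, $p_{23}$, $p_{34}$ and $h_{e_1-e_4}$ contains $1_\ga$,
$h_\ga$ and $\bar h_\ga$ for all $\ga$. These span $T$.

For the rest we may take $\ff$ algebraically closed. The quadratic space
$U=\zz A_3\otimes\ff$ is nondegenerate of dimension $3$. Sending $u_\ga$ to
$\gre(u)$ times the orthogonal projection onto $\ff\ga$ defines a surjective
homomorphism $T\to\Sym(U)$ which preserves the form. So each axis of $T$ maps to
some $[u]$ with $N(u)=1$.

If a Matsuo set spans $T$, we obtain unit vectors $u_1,\dots,u_{18}$ with
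$N(u_i,u_j)^2\in\{0,\quart\}$ for $i\ne j$. We use the standard polynomial bound
for such systems of lines \cite{DGS}. The quartic forms
\[
f_i(u)=N(u_i,u)^2\bigl(4N(u_i,u)^2-N(u)\bigr)
\]
satisfy $f_i(u_j)=3\gd_{ij}$, so they are linearly independent. But the space of
quartic forms in three variables has dimension $15$.
\end{proof}

\begin{proof}[Proof of Theorem D(2)]
Let $S=S_\mu(\Phi)$ and $A=S\otimes\overline\ff$. Then $A\cong S_1(\Phi)$ is
simple and not Jordan, so \S\ref{sect simple} applies to it. The form on $R$ is
nondegenerate, so each $R_\ga$ embeds in $S$. Let $Q_\ga\subseteq A$ be the conic
of axes $h_\ga$ over $\overline\ff$. By Lemma \ref{lem arc}(1) it lies in one
sheet. Fix $\ga$, let $C$ be this sheet, and put
$\Psi=\{\gb\in\Phi\mid Q_\gb\subseteq C\}$. We first show that $C=Q_\ga$.

By Theorem A(2), a root outside $\Psi$ is orthogonal to all of $\Psi$ or to none
of it. Suppose that $\gb,\gc\in\Psi$ and $\lan\gb,\gc\ran=-1$. Then
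$\gb+\gc\in\Psi$, and every root outside $\Psi$ is orthogonal to one of these
three. By irreducibility $\Psi=\Phi$, so $A=V_C$ is Jordan, which is false.

Hence $\Psi$ consists of $r$ mutually orthogonal pairs $\pm\gb$, and $V_C$ has
rank at least $2r$. By \eqref{eq eps}, an element of $V_C$ which is killed by
$\gre$ and orthogonal to the $R_\gb$ with $\gb\in\Psi$ lies in $A^\perp=0$. So
$\dim V_C\le3r+1$. By Proposition \ref{prop comp}, the pair (dimension, rank) of
$V_C$ is one of
\[
(3,2),\quad(5,2),\quad(9,2),\quad(10,4),\quad(36,8).
\]
Only the first is possible. So $V_C=R_\ga\otimes\overline\ff$ and $C=Q_\ga$.

Suppose that a Matsuo set $\caly$ spans $S$. The members of $\caly\cap C$ have
the form $h_\ga$ with $h\in H$ defined over $\ff$. If
$h=1+s\xi+r'\xi^2\in H$ satisfies $(1,h)=\quart$, then $r'=-3/(2\mu)$ and
$s^2=-3/(4\mu)$. By our hypothesis on $\mu$ this forces $\charc\ff=3$ and $h=1$.
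As the form is $H$-invariant, no two distinct members of $\caly\cap C$ have inner
product $\quart$. So they annihilate each other, and
$\caly\cap C\subseteq\{[u],[-u]\}$ for some unit vector $u\in U_C$.

A nonzero vector of $U_C$ orthogonal to $u$ is orthogonal to $[\pm u]$ and killed
by $\gre$. By \eqref{eq eps} it is orthogonal to all of $\caly$. This contradicts
$A^\perp=0$.

Finally, part (1) covers every field of characteristic not $3$, and part (2)
with $\mu=-1$ covers every field of characteristic $3$.
\end{proof}

\end{document}
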